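\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\al}{\mathrm{al}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gs}{\mathsf{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
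\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}

\title[Connected monodromy fields in composite dimension]{Connected monodromy fields of simple abelian varieties in composite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connected monodromy field of an abelian variety over a number field contains the field of definition of its endomorphisms. We prove that the containment is strict for some geometrically simple abelian variety of dimension $g$ if and only if $g$ is composite, and that every finite group is the Galois group of such an extension. Over $\Q$, we realise every cyclic group, and we obtain infinitely many examples in each of infinitely many odd dimensions, as well as in every composite dimension below $77$. The examples over $\Q$ come from explicit cyclic covers of the line.
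\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Two finite Galois extensions of a number field $K$ are attached to an abelian variety $A$ over $K$. The \emph{endomorphism field} $K(\End A)$ is the field of definition of the geometric endomorphisms. The \emph{connected monodromy field} $K(\varepsilon_A)$ is the smallest extension over which the image of the $\ell$-adic representation has connected Zariski closure; by Serre \cite[no.~133]{SerreIV} it does not depend on $\ell$. One always has $K(\End A)\subseteq K(\varepsilon_A)$.

The two fields agree in dimension at most $3$ \cite[Theorem 6.10]{BK}, but not in general \cite{SZ}. Cantoral-Farf\'an, Lombardo and Voight \cite[Theorem 1.2.1]{CLV} proved that they differ for infinitely many geometrically simple, geometrically nonisogenous abelian varieties over $\Q$ in every even dimension $g\geq4$. Their examples have definite quaternionic multiplication, so the dimension has to be even, and the extension they find is quadratic. This leaves the following question.

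\begin{question}\label{q:main}
In which dimensions can $K(\varepsilon_A)$ be larger than $K(\End A)$ for a geometrically simple $A$? Which Galois groups can the extension have?
\end{question}

\subsection{Results}

Over number fields we answer both parts completely.

\begin{theorem}\label{thm:dim}
For an integer $g\geq 1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ is composite;
\item[(ii)] there is a geometrically simple abelian variety $A$ of dimension $g$ over some number field $K$ with $K(\End A)\subsetneq K(\varepsilon_A)$;
\item[(iii)] there are infinitely many such $A$, pairwise geometrically nonisogenous, over number fields of bounded degree.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:groups}
Every finite group is isomorphic to $\Gal(K(\varepsilon_A)\,|\,K(\End A))$ for some geometrically simple abelian variety $A$ over a number field $K$.
\end{theorem}

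Over $\Q$ we prove the following. The case $d=2$ is the theorem of \cite{CLV}.

\begin{theorem}\label{thm:Q}
Suppose that $g=dn$, where $d>1$, the number $2d+1$ is prime, and $n$ is at least the smallest prime factor of $d$; or suppose that $g=49$. Then there are infinitely many geometrically simple, pairwise geometrically nonisogenous abelian varieties $A$ over $\Q$ of dimension $g$ with $\Q(\End A)\subsetneq\Q(\varepsilon_A)$.

In particular, this holds for every composite $g$ divisible by $2$, $3$ or $5$, and for every composite $g<77$.
\end{theorem}

Apart from $g=49$, the examples are explicit. Let $N\geq3$, and let $a=(a_1,\dots,a_{n+2})$ be a vector of integers with sum $0$, of one of the following two kinds.
\begin{enumerate}
\item[(I)] The integer $n\geq4$ is even and $a=(2,-2,1,-1,\dots,1,-1)$.
\item[(II)] The integer $N$ is prime, $p$ is an odd prime dividing $N-1$, the integer $n\geq p$ is odd, and $a=(h_1,\dots,h_p,1,-1,\dots,1,-1)$, where the $h_j$ represent the $p$-th roots of unity modulo $N$ and have sum $0$.
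\end{enumerate}
For $b\in\Q^{n+2}$ with distinct coordinates, put
\begin{equation}\label{eq:family}
C_b\colon\ y^N=\prod_{i}(b_i-x)^{a_i},\qquad \Delta(b)=\prod_{i<j}(b_i-b_j)^{a_i+a_j}.
\end{equation}
Let $A_b\subseteq\Jac C_b$ be the largest abelian subvariety on which $\mu_N$ acts through primitive characters. It is defined over $\Q$ and has dimension $n\varphi(N)/2$.

\begin{theorem}\label{thm:family}
In cases \textup{(I)} and \textup{(II)}, for all $b\in\Q^{n+2}$ outside a thin set, and so for a set of density $1$ with respect to height, $A=A_b$ has the following properties:
\begin{enumerate}
\item[(i)] $\End A^{\al}=\Z[\zeta_N]$ and $\Q(\End A)=\Q(\zeta_N)$;
\item[(ii)] $\Q(\varepsilon_A)=\Q(\zeta_N,\Delta(b)^{1/N})$, and this field is cyclic of degree $N$ over $\Q(\End A)$;
\item[(iii)] the Hodge, Tate and Mumford--Tate conjectures hold for all powers of $A$.
\end{enumerate}
These $A_b$ represent infinitely many geometric isogeny classes.
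\end{theorem}

Thus $[\Q(\varepsilon_A):\Q(\End A)]$ is unbounded for geometrically simple $A$ over $\Q$, and every cyclic group of order at least $3$ occurs (order $2$ occurs in \cite{CLV}). Taking $N=6$ in (I) gives degree $6$ in every even dimension $g\geq4$. Taking $N=7$ and $a=(1,2,-3,1,-1)$ gives degree $7$ in dimension $9$, the smallest odd dimension allowed by Theorem \ref{thm:dim}.

We do not know whether every composite dimension occurs over $\Q$; the first case we cannot decide is $77$. Our last result shows that in some dimensions no example can have an endomorphism algebra which is a subfield of a cyclotomic field.

\begin{theorem}\label{thm:galois}
Let $g$ be squarefree, and suppose that $2d+1$ is composite for every divisor $d>1$ of $g$ \textup{(}for example, $g=91$ or $133$\textup{)}. Let $A$ be a geometrically simple abelian variety of dimension $g$ over a number field $K$. If the centre of $(\End A^{\al})_\Q$ is Galois over $\Q$, then $K(\varepsilon_A)=K(\End A)$.
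\end{theorem}

For squarefree $g$ and Galois centre, it follows that the range in Theorem \ref{thm:Q} is optimal up to a set of density zero (Corollary \ref{cor:density}).

\subsection{Context and discussion}

Silverberg and Zarhin \cite{SZ} obtained the first strict containments by twisting abelian varieties of Weil type, which have even dimension. Their method gives cyclic extensions over unspecified number fields, for instance a cubic extension for a simple CM eightfold \cite[Example 4.1]{SZ}. Case (I) uses the same Weil classes; what it adds is the ground field $\Q$ and the exact extension.

Gallese, Goodson and Lombardo \cite{GGL} computed the connected monodromy field for the curves $y^2=x^m+1$. The extension is multiquadratic, and it has degree $8$ for $m=105$, where the Jacobian is not simple. Gallese and Lombardo \cite{GL} give an algorithm for CM Jacobians, for which the extension is always abelian. Fit\'e and Goodman \cite{FG} use determinant characters and Casselman's theorem, as we do, to study threefolds with imaginary multiplication. We know of no earlier infinite families over $\Q$ in odd dimension, and of no earlier simple examples with a nonabelian relative Galois group.

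The implication (ii)$\Rightarrow$(i) in Theorem \ref{thm:dim} is a quick consequence of known results in prime dimension. The new part is the existence statement.

\subsection{Strategy of proof}

All our examples are of Type IV. Suppose that a CM field $E$ acts on $A$ and that the monodromy group contains the special unitary group. Then its components are detected by the $E$-linear determinant $\delta$ of Frobenius. We arrange for a quotient of two conjugates of $\delta$ to be a nontrivial character of finite order; this is possible in odd dimension.

Over $\Q$, we compute $\delta$ as a Jacobi sum times a Kummer character. In the remaining composite dimensions we take for $E$ a radical extension of an imaginary quadratic field, write down a nonsimple variety with the desired determinant, and deform it. Nonabelian groups, and dimension $49$, come from a tensor construction in which Galois permutes the simple factors of the monodromy group.

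\subsection{Organization}

Section \ref{sec:prelim} collects the general tools. Section \ref{sec:covers} proves Theorem \ref{thm:family}. The deformation and tensor constructions occupy sections \ref{sec:deform} and \ref{sec:tensor}. Theorems \ref{thm:dim}, \ref{thm:groups} and \ref{thm:Q} are proved in section \ref{sec:main}, and Theorem \ref{thm:galois} in section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Abelian varieties and associated groups}

Number fields are subfields of $\Q^{\al}\subset\C$. We fix a prime $\ell$ and an isomorphism $\Q_\ell^{\al}\simeq\C$. For $A$ over $K$, let $V=H^1(A(\C),\Q)$. Then $\Gal_K$ acts on $V_\C$, and $G_A\leq\GL(V_\C)$ denotes the Zariski closure of its image. Thus $\pi_0(G_A)=\Gal(K(\varepsilon_A)\,|\,K)$. Frobenius elements are geometric. We use three standard facts.
\begin{itemize}
\item $G_A^0$ is reductive, with commutant $(\End A^{\al})\otimes\C$ \cite{Faltings}.
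\item $G_A^0$ is contained in the Mumford--Tate group $\MT(A)_\C$ \cite{Del82}.
\item These two groups have the same connected centre \cite[Theorem 1.3.1]{Vasiu}, \cite[Corollary 2.11]{UY}.
\end{itemize}

\begin{lemma}\label{lem:indep}
Suppose that an imaginary quadratic field acts on $A$ up to isogeny, with multiplicities $s\neq s'$ on $H^{1,0}$. Let $\delta_+,\delta_-$ be the determinants on its two eigenspaces in $V_\C$. If $\delta_+^u\delta_-^v$ is trivial on $G_A^0$, then $u=v=0$.
\end{lemma}

\begin{proof}
This character of $\MT(A)_\C$ is trivial on the connected centre, so it is trivial. Evaluating it on the Hodge cocharacter and its conjugate gives $us+vs'=us'+vs=0$.
\end{proof}

\subsection{Type IV}

Let $E\subseteq(\End A^{\al})_\Q$ be a CM field of degree $2e$. We always assume given a polarization over $K$ whose Rosati involution induces complex conjugation on $E$. Then
\[
V_\C=\bigoplus_{\sigma\colon E\to\C}W_\sigma,\qquad \dim W_\sigma=n=(\dim A)/e,
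\]
and $W_{\bar\sigma}$ is dual to $W_\sigma$. The \emph{signature} is the collection of numbers $s_\sigma=\dim(W_\sigma\cap H^{1,0})$. We call $\sigma$ \emph{indefinite} if $0<s_\sigma<n$. Let $S$ be the $\Q$-group of $E$-linear isometries of $V$ with $E$-determinant $1$. For any CM type $\Phi$ we have $S_\C=\prod_{\sigma\in\Phi}\SL(W_\sigma)$.

On the group of $E$-linear similitudes, let $\delta_\sigma$ be the determinant on $W_\sigma$ and let $\nu$ be the multiplier. Suppose that the action of $E$ is defined over $K$. For almost all primes $\fp$, the characteristic polynomial of $\Frob_\fp$ on $W_\sigma$ is the image under $\sigma$ of a polynomial in $E[T]$ independent of $\sigma$ \cite[Chapter II]{Rib76}. In particular $\delta_\sigma(\Frob_\fp)=\sigma(\delta(\fp))$ with $\delta(\fp)\in E^\times$. Also $\nu(\Frob_\fp)=\Nm\fp$.

\begin{definition}
We call $A$ \emph{maximal} if $n\geq3$ and $S_\C\leq G_A$.
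\end{definition}

\begin{lemma}\label{lem:maximal}
Suppose that $A$ is maximal.
\begin{enumerate}
\item[(a)] We have $(\End A^{\al})_\Q=E$, so $A$ is geometrically simple, and the Mumford--Tate conjecture holds for $A$.
\item[(b)] The extension $K(\varepsilon_A)\,|\,K(\End A)$ is abelian. Its characters are exactly the monomials in $\nu$ and the $\delta_\sigma$ that have finite order on $\Gal_{K(\End A)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\geq3$, the $S_\C$-modules $W_\sigma$ are irreducible and pairwise nonisomorphic. Their commutant is therefore $E\otimes\C$, which gives the endomorphism algebra. The groups $G_A^0\leq\MT(A)_\C$ consist of $E$-linear similitudes and contain $S_\C$. So they have the same derived group, as well as the same connected centre. This proves (a).

For (b), assume $K=K(\End A)$. The characters $\nu$ and $\delta_\sigma$ embed $G_A/S_\C$ in a torus, and $\pi_0(G_A)=\pi_0(G_A/S_\C)$. Every character of a closed subgroup of a torus extends to the torus.
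\end{proof}

\subsection{Specialization}

Let $X$ be a smooth, geometrically connected variety over a number field $K_0$. Let $\calA\to X$ be a polarized abelian scheme on which $E$ acts as above over $X^{\al}$, with $n\geq3$. We call the family \emph{full} if the Zariski closure of the monodromy of $\pi_1(X(\C))$ contains $S$.

A closed point $x\in X$ is \emph{generic} if $\Gal_{K_0(x)}$ and $\pi_1(X)$ have the same image in the $\ell$-adic representation. Given an abelian variety $B$ over $\Q^{\al}$, let $B_0$ be the Weil restriction to $K_0$ of a model of $B$. We call $x$ \emph{generic relative to $B$} if it is generic for $\calA\times B_0$.

\begin{lemma}\label{lem:spec}
Let $\calA\to X$ be full, and let $B$ be given.
\begin{enumerate}
\item[(a)] If $X$ is open in an affine space, all points of $X(K_0)$ outside a thin set are generic relative to $B$.
\item[(b)] In general, there is a point that is generic relative to $B$ and whose degree is bounded in terms of $X$ alone.
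\item[(c)] At such a point, $\calA_x$ is maximal and $G^0_{\calA_x\times B}$ contains $S_\C\times1$. In particular $\Hom(\calA_x^{\al},B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Serre \cite[\S10.6]{SerreMW}. The image of $\pi_1(X)$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. This subgroup defines a connected finite \'etale cover $X'\to X$, and $x$ is generic whenever the fibre of $X'$ over $x$ is connected. Hilbert's irreducibility theorem now gives (a). For (b), fix a finite \'etale map from a dense open subset of $X$ to an open subset of affine space, and apply Hilbert's theorem to its composition with $X'\to X$.

The geometric fundamental group acts trivially on the cohomology of $B_0$, so the monodromy group at $x$ contains $S_\C\times1$. As $S$ has no nonzero invariants in $V$, part (c) follows.
\end{proof}

Taking for $B$ the product of the fibres already chosen, we obtain infinitely many pairwise geometrically nonisogenous generic fibres.

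\section{Cyclic covers of the line}\label{sec:covers}

\subsection{Definition of the family}

\begin{setup}\label{setup}
Let $N\geq3$, $n\geq3$, $r=n+2$ and $E=\Q(\zeta_N)$. Let $a_1,\dots,a_r$ be integers with sum $0$, none divisible by $N$. Writing $\{\cdot\}$ for the fractional part, we assume:
\begin{enumerate}
\item[(H1)] $a_i+a_j$ is prime to $N$ for some $i\neq j$;
\item[(H2)] $2\leq\sum_i\{ta_i/N\}\leq r-2$ for some $t$ prime to $N$.
\end{enumerate}
Let $U\subset\mathbb{A}^r_\Q$ be the set of points with distinct coordinates. The smooth projective models of the curves $C_b$ in \eqref{eq:family} form a smooth family over $U$, with geometrically connected fibres by (H1). Let $\alpha(x,y)=(x,\zeta_Ny)$, and let $A_b$ be the identity component of the kernel of the $N$-th cyclotomic polynomial of $\alpha^*$ on $\Jac C_b$. The $A_b$ form a polarized abelian scheme over $U$. The ring $\Z[\zeta_N]$ acts on it through $\alpha^*$, and $\Gal_\Q$ acts on this ring through $\Gal(E\,|\,\Q)$.
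\end{setup}

By the Chevalley--Weil formula, $\dim W_\sigma=n$, and the $s_\sigma$ are the numbers $\sum_i\{ta_i/N\}-1$ for $t\in(\Z/N\Z)^\times$. So (H2) says that some $\sigma$ is indefinite.

Both hypotheses hold in cases (I) and (II). For (H1), use $2+(-1)$ and $h_1+h_2$ respectively. For (H2), note that $a$ splits into two nonempty blocks with sum zero. Hence $\sum_i\{a_i/N\}$ and $\sum_i\{-a_i/N\}$ are both at least $2$, and they add up to $r$.

\subsection{Generic monodromy}

\begin{proposition}\label{prop:full}
The family in Setup \ref{setup} is full.
\end{proposition}

Statements of this kind are known for a single eigenspace \cite{Rohde}, and for eigenspaces with different signatures \cite{ST}. Our signatures repeat, so we give a proof. Its second step is the standard argument with pseudo-reflections \cite[Chapter 1]{Katz}.

\begin{proof}
Let $\Gamma\leq\GL_E(V)$ be the monodromy group, and let $\fg$ be the complex Lie algebra of its Zariski closure. It is semisimple \cite[4.2.9]{Del71}, so it lies in $\Lie S_\C$.

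\emph{Step 1: irreducibility.} We recall the description of $W_\sigma$ from \cite[\S\S2, 9, 12]{DMo} and \cite{Loo}. It is the cohomology of a rank one local system on $\PP^1\smallsetminus\{b_1,\dots,b_r\}$ with local monodromies $\xi^{a_i}\neq1$, where $\xi=\sigma(\zeta_N)^{\pm1}$. Number the points in any order and join consecutive ones by disjoint arcs. The first $n$ arcs give a basis $v_1,\dots,v_n$ of $W_\sigma$. The Dehn twist around the $i$-th arc acts by
\[
T_i(v)=v+c_i\langle v,v_i\rangle v_i,\qquad c_i\neq0,\qquad \det T_i=\xi^{\pm(a_i+a_{i+1})}.
\]
Here $\langle\,,\rangle$ is the nondegenerate Hermitian intersection form, and $\langle v_i,v_{i+1}\rangle\neq0$.

A nonzero subspace stable under the $T_i$ contains some $v_i$, and then all of them. So $W_\sigma$ is irreducible under the pseudo-reflections $T_i$. By (H1), we may order the points so that $T=T_1$ has a primitive $N$-th root of unity $\lambda_\sigma$ as its nontrivial eigenvalue on $W_\sigma$.

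\emph{Step 2: one factor.} A finite irreducible group preserves no indefinite Hermitian form, so $\Gamma$ is infinite by (H2). As $\Gamma$ acts faithfully on each $W_\sigma$, the image $\fg_\sigma$ of $\fg$ in $\fsl(W_\sigma)$ is nonzero.

The group $\Gamma$ permutes the $\fg_\sigma$-isotypic components of $W_\sigma$ transitively. Hence all simple submodules have the same dimension, which is at least $2$. Each $T_i$ fixes a nonzero vector in each component, and so stabilizes it. By Step 1, $W_\sigma$ is isotypic.

Write $W_\sigma=L\oplus H$, where $T$ acts by $\lambda_\sigma$ on the line $L$ and trivially on $H$. Since $1,\lambda_\sigma,\lambda_\sigma^{-1}$ are distinct, conjugation by $T$ gives a decomposition
\[
\fg_\sigma=\fg_+\oplus\fg_0\oplus\fg_-,\qquad \fg_+\subseteq\Hom(L,H),\quad \fg_-\subseteq\Hom(H,L),
\]
where $\fg_0$ preserves $L$ and $H$. The subspace $L+\fg_+L$ is a submodule, so $\fg_+\neq0$. Thus $\fg_\sigma$ contains an element of rank one, which forces the isotypic module $W_\sigma$ to be simple. Therefore $\fg_+L=H$, that is, $\fg_+=\Hom(L,H)$. The same argument on the dual gives $\fg_-=\Hom(H,L)$. These two subspaces generate $\fsl(W_\sigma)$.

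\emph{Step 3: independence.} Suppose that $\fg$ does not surject onto $\fsl(W_\sigma)\times\fsl(W_\tau)$. By Goursat's lemma its image is the graph of an isomorphism, which commutes with conjugation by $T$. Comparing eigenvalues gives $\lambda_\tau=\lambda_\sigma^{\pm1}$, so $\tau\in\{\sigma,\bar\sigma\}$. Thus $\fg$ surjects onto each pair of simple factors of $\Lie S_\C$. By Ribet's lemma \cite[Lemma 5.2.1]{Rib76}, it equals $\Lie S_\C$.
\end{proof}

\subsection{The determinant of Frobenius}

Fix $b\in U(\Q)$ and regard $A_b$ over $E$. Let $\fp\nmid N$ be a prime of $E$ of norm $q$ at which the $b_i$ are integral and have distinct reductions. Let $\chi$ be the $N$-th power residue symbol modulo $\fp$, and let $\eta$ be a nontrivial additive character of $\F_q$. Put
\[
\gs(m)=\sum_{t\in\F_q^\times}\chi^m(t)\eta(t),\qquad J=q^{-1}\prod_{i=1}^r\bigl(-\gs(a_i)\bigr),\qquad w_i=\prod_{j\neq i}(b_i-b_j).
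\]
The next formula is a special case of the product formula for $\varepsilon$-factors. It has a short direct proof.

\begin{lemma}\label{lem:det}
After replacing $\alpha$ by $\alpha^{-1}$ if necessary, for almost all $\fp$ we have
\[
\delta(\fp)=\chi\Bigl(\prod_iw_i^{a_i}\Bigr)J.
\]
\end{lemma}

\begin{proof}
Let $f=\prod_i(b_i-x)^{a_i}$, so that $f(\infty)=1$. By the trace formula,
\[
{\det}_E(1-T\Frob_\fp)=\sum_D\chi(f(D))\,T^{\deg D}.
\]
Here $D$ runs over the effective divisors on $\PP^1_{\F_q}$ avoiding the $b_i$, and $f(D)$ is the product of the values of $f$ at the geometric points of $D$. The coefficient of $T^n$ is $(-1)^n\delta(\fp)$.

Effective divisors of degree $n$ correspond to nonzero polynomials $P$ of degree at most $n$, up to scalars, and $f(D)=\prod_iP(b_i)^{a_i}$. By Lagrange interpolation, $u_i=P(b_i)/w_i$ identifies the space of such polynomials with the hyperplane $\sum u_i=0$. Hence
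\[
(-1)^n\delta(\fp)=\chi\Bigl(\prod_iw_i^{a_i}\Bigr)\,\Sigma,\qquad \Sigma=\sum_{[u]}\prod_i\chi^{a_i}(u_i),
\]
where $[u]\in\PP^{r-1}(\F_q)$ has nonzero coordinates with sum zero.

Now expand $\prod_i\gs(a_i)$ and group the terms by their class $[u]$. The sum $\sum_{t\neq0}\eta(t\sum u_i)$ equals $q-1$ on the hyperplane and $-1$ off it. The sum of $\prod_i\chi^{a_i}(u_i)$ over all classes with nonzero coordinates vanishes. So $\prod_i\gs(a_i)=q\Sigma$. Since $r\equiv n\pmod 2$, the lemma follows.
\end{proof}

\subsection{Connected monodromy field}

\begin{proposition}\label{prop:field}
In cases \textup{(I)} and \textup{(II)}, if $A=A_b$ is maximal, then $\Q(\varepsilon_A)=E(\Delta(b)^{1/N})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:maximal}(a), $\Q(\End A)=E$. Let $\kappa$ be the Kummer character $\fp\mapsto\chi(\Delta(b))$. By Lemma \ref{lem:maximal}(b), we must show that the monomials of finite order in $\nu$ and the $\delta_\sigma$ are exactly the powers of $\kappa$. We use
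\[
\prod_iw_i^{a_i}=(-1)^{\sum_j(j-1)a_j}\Delta(b),\qquad \gs(m)\gs(-m)=\chi^m(-1)q\quad(N\nmid m).
\]

In case (I), the sign is $(-1)^{n/2}$ and $J=\chi(-1)^{n/2}q^{n/2}$. So $\delta=\kappa\nu^{n/2}$, and the claim follows.

In case (II), $\chi(-1)=1$, so $\delta(\fp)=\kappa(\fp)J$. Let $h\neq1$ be a $p$-th root of unity modulo $N$. The automorphism $\sigma_h\colon\zeta_N\mapsto\zeta_N^h$ permutes the $\gs(h_j)$, and therefore fixes $J$. Hence
\[
\delta_{\sigma_h}/\delta_{\sigma_1}=\kappa^{h-1}.
\]
As $N$ is prime, every power of $\kappa$ occurs.

For the converse, let $\pi=1-\zeta_N$. We have $\chi^m(t)\equiv1+m(\chi(t)-1)\pmod{\pi^2}$, so
\[
-\gs(m)\equiv1+mz\pmod{\pi^2},\qquad\text{where } z=-\sum_{t\neq0}(\chi(t)-1)\eta(t)\equiv0\pmod\pi.
\]
Since $\sum a_i=0$ and $q\equiv1\pmod N$, we get $J\equiv1\pmod{\pi^2}$. The same then holds for every monomial in $q$ and the conjugates of $J$. The only root of unity in $E$ congruent to $1$ modulo $\pi^2$ is $1$. So a monomial of finite order in $\nu$ and the $\delta_\sigma$ is a power of $\kappa$.
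\end{proof}

\subsection{Algebraic classes}

The following argument adapts Schoen's construction \cite{Schoen}. We call a complex cohomology class algebraic if it is a $\C$-linear combination of cycle classes.

\begin{proposition}\label{prop:hodge}
In cases \textup{(I)} and \textup{(II)}, if $A=A_b$ is maximal, then the Hodge conjecture holds for all powers of $A$.
\end{proposition}

\begin{proof}
Every Hodge class on a power of $A$ is a sum of pullbacks of Hodge classes in spaces $V^{\otimes m}\subset H^m(A^m)$. By the invariant theory of $\SL_n$, the $S$-invariants in $V_\C^{\otimes m}$ are spanned by tensor products, up to order, of lines of two kinds. The first kind is the invariant line in $W_\sigma\otimes W_{\bar\sigma}$, which lies in the span of divisor classes. The second kind is $L_\sigma=\bigwedge^nW_\sigma$. The Hodge group acts on each product by a character. It therefore suffices to show that $L_{\sigma_1}\otimes\dots\otimes L_{\sigma_s}$ is algebraic whenever the Hodge group fixes it. Using the correspondences between $A$ and $C=C_b$, we may regard $L_\sigma$ as a line in $H^n(C^n)$.

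Let $Y$ be the normalization of the hyperplane $\sum u_i=0$ of $\PP^{r-1}_\C$ in the cover given by an $N$-th root of $\prod u_i^{a_i}$. The proof of Lemma \ref{lem:det} identifies this hyperplane with $\operatorname{Sym}^n\PP^1$. It follows that $Y$ is the quotient of $C^n$ by $\ker(\mu_N^n\to\mu_N)\rtimes\mathfrak{S}_n$. This group fixes $L_\sigma$, so $L_\sigma$ comes from $H^n(Y)$.

Through $u_i=z_i^N$, the variety $Y$ is also a finite quotient of the Fermat variety $Z\colon\sum z_i^N=0$. A class on $Y^s$ whose pullback to $Z^s$ is algebraic is itself algebraic, and then so is its pullback to $C^{ns}$.

In case (II), we conclude by Shioda's theorem that the Hodge conjecture holds for products of Fermat varieties of a fixed prime degree \cite{Shioda}. In case (I), $L_\sigma$ pulls back to the eigenline of $H^n(Z)$ with character $ta$ for some $t$ prime to $N$. The entries of $ta$ cancel in pairs, and such an eigenline lies in the span of the classes of linear subspaces \cite{Ran,Shioda}. So each $L_\sigma$ is algebraic.
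\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Proposition \ref{prop:full} and Lemma \ref{lem:spec}, $A_b$ is maximal outside a thin set. Lemma \ref{lem:maximal} gives (i), because $\Z[\zeta_N]$ is the maximal order, and it gives the Mumford--Tate conjecture. Together with Proposition \ref{prop:hodge}, this gives the Tate conjecture for all powers, and so (iii).

By (H1), some irreducible factor of $\Delta$ has exponent prime to $N$. So $T^N-\Delta$ is irreducible over $E(b_1,\dots,b_r)$, and its specialization at $b\in\Q^r$ is irreducible over $E$ outside a thin set. Proposition \ref{prop:field} then gives (ii). Thin sets have density zero \cite[\S13.1]{SerreMW}. The final assertion follows from Lemma \ref{lem:spec}(a) and (c).
\end{proof}

\section{Deformations and radical CM fields}\label{sec:deform}

\subsection{A family through a given point}

The next proposition allows us to start from a variety that is not simple.

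\begin{proposition}\label{prop:deform}
Let $A_0$ be a polarized abelian variety over a number field $K_0$. Let $E\subseteq(\End A_0^{\al})_\Q$ be a Galois-stable CM field on which the Rosati involution is complex conjugation. Suppose that $n\geq3$ and that some $\sigma$ is indefinite. Then $A_0$ is the fibre at a $K_0$-point of a full family $\calA\to X$ over $K_0$. The fibre $A$ at any generic closed point has the signature of $A_0$, and
\[
G_A=S_\C\cdot G_{A_0}
\]
under an $E$-linear identification of their cohomology.
\end{proposition}

\begin{proof}
Choose an order $\calO\subset E$ that acts on $A_0^{\al}$ and is stable under $\Gal_{K_0}$ and complex conjugation. Regard it as an \'etale sheaf of rings on $\operatorname{Spec}K_0$. Over a $K_0$-scheme $T$, consider polarized abelian schemes $A$ with the dimension and polarization degree of $A_0$, together with:
\begin{itemize}
\item an action of the sheaf $\calO_T$, on which the Rosati involution is complex conjugation;
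\item an isomorphism $A_0[3]_T\simeq A[3]$.
\end{itemize}
Over a finite Galois extension trivializing $\calO$ and $A_0[3]$, this is a PEL moduli problem with level $3$ structure. It is represented by a smooth quasi-projective scheme whose complex components are arithmetic quotients of Hermitian symmetric domains \cite[\S\S5, 8]{Kottwitz}. By Galois descent it is representable over $K_0$. The variety $A_0$ defines a rational point $x_0$. Let $X$ be the component through $x_0$; it is geometrically connected because it has a rational point.

The monodromy group of $X(\C)$ consists of the $\calO$-linear isometries of $H^1(A_0(\C),\Z)$ that are trivial modulo $3$. The $E$-determinant of such an isometry is an algebraic integer all of whose conjugates have absolute value $1$, so it is a root of unity. It is congruent to $1$ modulo $3$, so it equals $1$. The monodromy group is thus an arithmetic subgroup of $S(\Q)$. Since $S$ is almost simple over $\Q$ and $S(\mathbb{R})$ is not compact, this subgroup is Zariski dense in $S$ \cite{Borel}.

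Finally, $x_0$ gives a decomposition $\pi_1(X)=\pi_1(X^{\al})\rtimes\Gal_{K_0}$. So the image of $\pi_1(X)$ has Zariski closure $S_\C\cdot G_{A_0}$.
\end{proof}

\subsection{Radical CM fields}

The CM fields below are of the kind that appear in Gross's work on $\Q$-curves \cite{Gross}. We use Casselman's theorem in the following form \cite[Theorem 6]{Shimura}, \cite[Theorem 2.5.2]{CCO}. Let $(E,\Phi)$ be a CM type, and let $K_0$ be a number field containing its reflex field. Let $\psi$ be an $E$-valued algebraic Hecke character of $K_0$ whose algebraic part is the reflex norm. Then there is an abelian variety of type $(E,\Phi)$ over $K_0$ whose Frobenius at almost every prime $\fp$ is $\psi(\fp)$.

\begin{lemma}\label{lem:radical}
Let $p$ be an odd prime. There exist a CM field $E$ of degree $2p$, embeddings $\sigma,\tau\colon E\to\C$, and an abelian variety $B$ of dimension $p$ over a number field $K_0$, with $E$ acting over $K_0$, with the following property. If $\psi$ is the Hecke character of $B$, then $\sigma\psi/\tau\psi$ has order exactly $p$.
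\end{lemma}

\begin{proof}
By Nagell \cite{Nagell}, some imaginary quadratic field $k$ has class number divisible by $p$. Its units are $\pm1$. Let $\fa$ be an integral ideal whose class has order $p$, and write $\fa^p=(c)$. Replacing $\fa$ by a multiple, we may assume $|c-1|>2$. Put $\ff=(c-1)$. Then $\fa$ is prime to $\ff$, its ray class modulo $\ff$ has order $p$, and $-1\not\equiv1\pmod\ff$.

Since $\fa$ is not principal, $c$ is not a $p$-th power in $k$. So $E=k(x)$, with $x^p=c$, has degree $2p$. Every conjugate of $x$ has squared absolute value $\Nm\fa$, so $E$ is a CM field. Let $\Phi$ be the set of embeddings of $E$ that restrict to the inclusion on $k$. Its reflex field is $k$, and its reflex norm is the inclusion $k^\times\to E^\times$.

Let $K_0$ be the subfield of the ray class field of $k$ modulo $\ff$ that is fixed by the Artin symbol of $\fa$. For an ideal $\fb$ of $K_0$ prime to $\ff$, class field theory gives
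\[
\Nm_{K_0|k}\fb=\fa^m(\beta)\qquad\text{with }\beta\equiv1\pmod\ff.
\]
Define $\psi(\fb)=x^m\beta$. This is well defined: two expressions have $m-m'=ps$ for some $s$, and $c^s\beta/\beta'$ is then a unit congruent to $1$ modulo $\ff$, hence equal to $1$. For $\gamma\equiv1\pmod\ff$ in $K_0$, we have $\psi((\gamma))=\Nm_{K_0|k}\gamma$. So Casselman's theorem provides $B$.

For distinct $\sigma,\tau\in\Phi$, the quotient $\sigma(x)/\tau(x)$ is a primitive $p$-th root of unity, and
\[
\sigma\psi(\fb)/\tau\psi(\fb)=(\sigma(x)/\tau(x))^m.
\]
By Chebotarev's theorem for the ray class field over $K_0$, every residue of $m$ modulo $p$ occurs for infinitely many primes $\fb$.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $g$ be odd and composite. Then statement \textup{(iii)} of Theorem \ref{thm:dim} holds.
\end{proposition}

\begin{proof}
Write $g=pn$ with $p$ prime and $n\geq3$. Take $B$ as in Lemma \ref{lem:radical}, with a polarization over $K_0$ inducing complex conjugation on $E$. Let $A_0=B^n$. Let $E$ act in the given way on $(n+1)/2$ factors, and through complex conjugation on the other $(n-1)/2$. Every embedding is then indefinite. Since $\psi\bar\psi=\Nm$, the determinant for $A_0$ is
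\[
\delta=\psi^{(n+1)/2}\bar\psi^{(n-1)/2}=\psi\cdot\Nm^{(n-1)/2}.
\]
So $\delta_\sigma/\delta_\tau$ has order $p$ on $G_{A_0}$.

Let $A$ over $K$ be a generic fibre of the family in Proposition \ref{prop:deform}. It is maximal, so it is geometrically simple with endomorphism algebra $E$. The group $G_A=S_\C\cdot G_{A_0}$ commutes with $E$, so $K(\End A)=K$. The character $\delta_\sigma/\delta_\tau$ is trivial on $S_\C$, so it has order $p$ on $G_A$. Hence $p$ divides $[K(\varepsilon_A):K]$. Lemma \ref{lem:spec}(b) and (c) give infinitely many geometrically nonisogenous such fibres of bounded degree.
\end{proof}

\section{A tensor construction}\label{sec:tensor}

\subsection{Permuting the simple factors}

We now turn the endomorphism field of one variety into the connected monodromy field of another. The underlying Hodge structure is a unitary version of Mumford's \cite{Mumford}, brought to weight one by half twists \cite{vG}. The descent to the ground field follows an argument in \cite{PVZ}. Let $\calE$ be the elliptic curve $y^2=x^3-x$.

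\begin{proposition}\label{prop:tensor}
Let $A$ over $K$ be maximal. Suppose that $E$ contains an element $j$ with $j^2=-1$ whose field of definition, as an endomorphism, is $K(i)$. Suppose also that exactly one pair $\{\sigma_0,\bar\sigma_0\}$ is indefinite, and that $s_{\sigma_0}\neq n/2$. Then there is a geometrically simple abelian variety $A'$ over $K$ of dimension $n^e$ with
\[
(\End A'^{\al})_\Q\simeq\Q(i),\qquad K(\End A')=K(i),\qquad K(\varepsilon_{A'})=K(\End A).
\]
If $B$ is an abelian variety and $G^0_{A\times\calE\times B}$ contains $S_\C\times1\times1$, then $\Hom(A'^{\al},B^{\al})=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Hodge structure.} Let $\Phi=\{\sigma:\sigma(j)=i\}$; we may assume $\sigma_0\in\Phi$. Let $P=H^1(\calE(\C),\Q)$. The lines $P^{1,0}$ and $P^{0,1}$ are the eigenlines for the complex multiplication. For $\sigma\in\Phi\smallsetminus\{\sigma_0\}$, the space $W_\sigma$ has a single Hodge type. Let $P_\sigma\subset P_\C$ be the line of the opposite type.

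Embed $\bigotimes_{\sigma\in\Phi}W_\sigma$ in $V_\C^{\otimes e}$ by symmetrization, and fix an order for the $P_\sigma$. This defines a subspace
\[
M_+=\bigotimes_{\sigma\in\Phi}W_\sigma\otimes\bigotimes_{\sigma\neq\sigma_0}P_\sigma\ \subset\ \bigl(V^{\otimes e}\otimes P^{\otimes(e-1)}(e-1)\bigr)_\C .
\]
It has Hodge types $(1,0)$ and $(0,1)$, with the unequal multiplicities $s_{\sigma_0}n^{e-1}$ and $(n-s_{\sigma_0})n^{e-1}$. Let $M_-$ be its complex conjugate.

Both $\Aut(\C)$ and $\Gal_K$ permute the $W_\sigma$ and the two lines in $P_\C$. An element of either group preserves $M_+$ and $M_-$ if it fixes $i$, and exchanges them otherwise; for $\Gal_K$ this uses the hypothesis on $j$. So $M_+\oplus M_-=M_\C$ for a rational Hodge structure $M$, and $M\otimes\Q_\ell$ is stable under $\Gal_K$. The operator $j'$ equal to $\pm i$ on $M_\pm$ is a rational endomorphism of this Hodge structure.

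\emph{Step 2: the abelian variety.} We work with motives for absolute Hodge cycles \cite[\S6]{DMi}. Hodge classes on abelian varieties are absolute Hodge \cite[Theorem 2.11]{Del82}. The orthogonal projector onto $M$, for the form induced by the polarizations, is a Galois-invariant Hodge class. So $M$ is a motive over $K$.

By Riemann's theorem, the Hodge structure $M$ is the $H^1$ of a complex abelian variety $A''$. Hence $M\simeq h^1(A'')$ as motives over $\C$. Conjugating this isomorphism by $\Aut(\C\,|\,K)$ shows that every conjugate of $A''$ is isogenous to $A''$. So $A''$ has only countably many conjugates, and is therefore defined over a finite extension $L$ of $K$. After enlarging $L$, we have $M_L\simeq h^1(A'')$ \cite[Proposition 2.9]{Del82}. Then $M$ is a direct summand of $h^1(\Res_{L|K}A'')$. The functor $h^1$ is fully faithful on abelian varieties up to isogeny, so $M\simeq h^1(A')$ for an abelian variety $A'$ over $K$.

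\emph{Step 3: its monodromy.} The derived group of $G^0_{A\times\calE}$ is $S_\C\times1$. So $G_{A'}$ contains the image $S'$ of $S_\C$ in $\GL(M_\C)$. The $S'$-modules $M_+$ and $M_-$ are irreducible, and nonisomorphic because $n\geq3$. Hence $(\End A'^{\al})_\Q=\Q(j')$, and $K(\End A')=K(i)$. The assertion about $B$ follows since $S'$ has no nonzero invariants in $M_\C$.

Let $Z\simeq\Gm^2$ be the group acting by a scalar on each of $M_\pm$. The group $\Gal_{K(\End A)}$ stabilizes every $W_\sigma$ and $P_\sigma$, so its image lies in the connected group $S'Z$. The Zariski closure of this image contains $S'$, and it has dimension at least $\dim S'+2$ by Lemma \ref{lem:indep}. So it equals $S'Z$. Thus $G^0_{A'}=S'Z$ and $K(\varepsilon_{A'})\subseteq K(\End A)$.

Conversely, suppose that $\gamma\in\Gal_K$ maps into $S'Z$. Then $\gamma$ preserves $M_+$, so it fixes $j$ and permutes the $W_\sigma$ with $\sigma\in\Phi$. It also normalizes each factor of $\Lie S'=\bigoplus_{\sigma\in\Phi}\fsl(W_\sigma)$. So it stabilizes each $W_\sigma$, which means that it acts trivially on $E$.
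\end{proof}

\subsection{Dimension 49}

\begin{corollary}\label{cor:49}
There are infinitely many geometrically simple, pairwise geometrically nonisogenous abelian varieties $A'$ over $\Q$ of dimension $49$ with $\Q(\End A')=\Q(i)$ and $\Q(\varepsilon_{A'})=\Q(\zeta_{12})$.
\end{corollary}

\begin{proof}
In Setup \ref{setup}, take $N=12$, $n=7$ and $a=(1,1,1,1,1,1,1,1,-8)$. Hypothesis (H1) holds because $1-8$ is prime to $12$. The sum $\sum_i\{ta_i/12\}$ equals $1$ for $t=1$ and $4$ for $t=5$. So (H2) holds, and the two pairs of embeddings have signatures $(0,7)$ and $(3,4)$.

By Proposition \ref{prop:full}, we may apply Proposition \ref{prop:tensor} to the generic rational fibres, with $j=\zeta_{12}^3$ and $e=2$. To get infinitely many isogeny classes, choose each new fibre generic relative to the product of $\calE$ and the varieties $A'$ already constructed.
\end{proof}

\section{Proof of the main results}\label{sec:main}

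\subsection{Dimensions}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
The case $g=49$ is Corollary \ref{cor:49}, so let $g=dn$. If $g$ is even, then $g\geq4$, and we use Theorem \ref{thm:family}, case (I), with $N=6$ and with $g$ in place of $n$. If $g$ is odd, we use case (II) with $N=2d+1$ and with $p$ the smallest prime factor of $d$.

For the last assertion, take $d$ to be the smallest prime factor of $g$ when this is $2$, $3$ or $5$. The only composite number below $77$ that is prime to $30$ is $49$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The implication (i)$\Rightarrow$(iii) is Theorem \ref{thm:Q} for even $g$ and Proposition \ref{prop:odd} for odd $g$. Clearly (iii) implies (ii).

It remains to exclude (ii) when $g$ is $1$ or a prime. For $g\leq3$ this is \cite[Theorem 6.10]{BK}. Let $g$ be an odd prime, and assume $K=K(\End A)$. Then $G_A$ lies in the group $H$ of symplectic similitudes commuting with the endomorphisms. As $g$ is odd, $A$ is of Type I or IV, so $H$ is connected. For simple abelian varieties of prime dimension, $\MT(A)_\C=H$ \cite{Tankeev,Rib83}, and the Mumford--Tate conjecture holds (\cite{Chi91,Chi92}; see also \cite[\S2.4]{Lom}). Thus $H=G_A^0\leq G_A\leq H$, and $G_A$ is connected.
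\end{proof}

\subsection{Galois groups}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Embed the given group in a symmetric group $\mathfrak{S}_m$. It suffices to realise $\mathfrak{S}_m$, since we can then extend scalars to the fixed field of the subgroup.

Let $F$ be a totally real Galois extension of $\Q$ with group $\mathfrak{S}_m$. Put $E=F(i)$, $K_0=\Q(i)$ and $\Phi=\Gal(E\,|\,K_0)$, and regard $\Phi$ as a CM type. Let $B_1$ and $B_2$ be CM abelian varieties for $E$, where $B_1$ has type $\Phi$, and $B_2$ has the type obtained from $\Phi$ by replacing $1$ with complex conjugation. Let $B=B_1^2\times B_2$, with the diagonal action $\iota$ of $E$. Its signature on $\Phi$ is $s_1=2$, and $s_\sigma=3$ for $\sigma\neq1$. Choose a Galois extension $L$ of $K_0$ containing $E$, over which $B$, $\iota$ and a compatible polarization are defined.

Let $A_0=\Res_{L|K_0}B$, so that $(A_0)_L=\prod_{\tau\in\Gal(L|K_0)}{}^\tau B$. Let $E$ act on the factor ${}^\tau B$ by
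\[
\iota_\tau(x)={}^\tau\bigl(\iota(\tau^{-1}x)\bigr).
\]
A differential on $B$ with eigencharacter $\sigma$ is carried by $\tau$ to one with eigencharacter $\tau\sigma\tau^{-1}$. The signature of $B$ is invariant under conjugation in $\Phi$, so every factor has this same signature. Thus $A_0$ has $n=3[L:K_0]$, the only indefinite embedding in $\Phi$ is $1$, and $s_1=2n/3$.

For $\rho\in\Gal(L\,|\,K_0)$ we have ${}^\rho(\iota_\tau(x))=\iota_{\rho\tau}(\rho x)$. So $E\subseteq(\End A_0^{\al})_\Q$ is Galois-stable, and $\Gal_{K_0}$ acts on it through $\Gal(E\,|\,K_0)=\mathfrak{S}_m$. The product polarization descends to $K_0$ and induces complex conjugation on $E$.

Let $A$ over $K$ be a generic fibre in Proposition \ref{prop:deform}. Since $G_A=S_\C\cdot G_{A_0}$, the group $\Gal_K$ acts on $E=(\End A^{\al})_\Q$ through the whole of $\mathfrak{S}_m$, and it fixes $j=i$. Proposition \ref{prop:tensor} now gives a geometrically simple $A'$ over $K$ with $K(\End A')=K$ and $\Gal(K(\varepsilon_{A'})\,|\,K)\simeq\mathfrak{S}_m$.
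\end{proof}

\section{Galois endomorphism algebras and final remarks}\label{sec:final}

\subsection{An obstruction}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
Since $5$ and $7$ are prime, $g$ is prime to $6$. As $g$ is also squarefree, Albert's classification shows that $E=(\End A^{\al})_\Q$ is a totally real field or a CM field. We may assume $K=K(\End A)$, and we must show that $G=G_A$ is connected.

Suppose that $E$ is totally real. Then $g/[E:\Q]$ is odd, and for large $\ell$ the group $G^0$ is the full group of $E$-linear symplectic similitudes \cite[\S\S6--7]{BGK}. Hence $G=G^0$.

So let $E\subset\C$ be a Galois CM field of degree $2e$. Then $n=g/e$ is odd and squarefree. Let $G'$ be the derived group of $G^0$. Let $C\leq G$ be the central subgroup of elements that are scalar on each $W_\sigma$.

\emph{Step 1: $G=CG'$.} By Faltings's theorem, each $W_\sigma$ is irreducible under $G'$. It is therefore a tensor product of representations of simple factors of $\Lie G'$. By Pink \cite[Corollary 5.11]{Pink}, these factors are of classical type and the nontrivial representations are minuscule. Their dimensions are odd, so each is an exterior power $\bigwedge^t$ for some $\fsl_m$, with $2t\neq m$. Their dimensions are distinct, because $n$ is squarefree.

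An element $\gamma\in G$ stabilizes $W_\sigma$. So it normalizes each simple factor that acts nontrivially on $W_\sigma$, and preserves the isomorphism class of its representation. An outer automorphism of $\fsl_m$ does not preserve $\bigwedge^t$ when $2t\neq m$. Hence $\gamma$ acts on $\Lie G'$ by an inner automorphism. By Schur's lemma, $\gamma\in CG'$.

In particular $\pi_0(G)$ is abelian. If it is nontrivial, then $G$ has a character $\theta$ of prime order $p$. Choose $c\in C$ with $\theta(c)\neq1$.

\emph{Step 2: $\theta(c)\in E$.} Let $T$ be a maximal torus of $G^0$. Choose bases of the $W_\sigma$ in which $CT$ is diagonal, and extend $\theta|_{CT}$ to a monomial $f$ in the diagonal entries. Consider the finitely many monomials $f'$ obtained from $f$ by permuting the entries within each $W_\sigma$. They all agree with $f$ on $C$.

Let $R\subsetneq cT$ be the union of the loci $f'^p=1$, over those $f'$ that are nontrivial on $T$. The $G^0$-conjugates of $R$ form a set of dimension less than $\dim G$. Frobenius elements are semisimple and Zariski dense in $G$, so one of them is conjugate to some $t\in cT\smallsetminus R$.

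The characteristic polynomial of $t$ on each $W_\sigma$ has coefficients in $\sigma(E)=E$. So for $\tau\in\Aut(\C\,|\,E)$, we have $\tau(f(t))=f'(t)$ for some $f'$. This is a $p$-th root of unity and $t\notin R$, so $f'$ is trivial on $T$. Hence $f'(t)=f'(c)=f(c)=f(t)$. Therefore $\theta(c)=f(t)$ lies in $E$.

It follows that $p-1$ divides $2g$. The hypothesis on $g$ forces $p\leq3$.

\emph{Step 3: $p\leq3$ is impossible.} The group $\Gal(E\,|\,\Q)$ has order $2e$ with $e$ odd, so it has a normal subgroup of order $e$. The fixed field $k$ of this subgroup is imaginary quadratic, and it contains the values of $\theta$, since these lie in $E$ and have degree at most $2$.

On $C$, the character $\theta$ is a monomial in the scalars. By Step 1 we get $\theta^n=\prod_\sigma\delta_\sigma^{m_\sigma}$ for some integers $m_\sigma$. Evaluate this at Frobenius elements and take norms from $E$ to $k$. The result is
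\[
\theta^{g}=\delta_+^u\delta_-^v
\]
for some integers $u,v$, where $\delta_\pm$ are the determinants on the eigenspaces of $k$. The multiplicities of $k$ are unequal, because their sum $g$ is odd. By Lemma \ref{lem:indep}, $u=v=0$. So $\theta^g=1$, which is absurd since $p\nmid g$.
\end{proof}

\subsection{The range over \texorpdfstring{$\Q$}{Q}}

\begin{corollary}\label{cor:density}
For all squarefree $g$ outside a set of density zero, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a geometrically simple $A$ over $\Q$ of dimension $g$ such that $\Q(\End A)\subsetneq\Q(\varepsilon_A)$ and the centre of $(\End A^{\al})_\Q$ is Galois over $\Q$;
\item[(ii)] $g$ has a divisor $d>1$ with $2d+1$ prime.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:galois} shows that (i) always implies (ii). Fix $D$. If (ii) holds with $d\leq D$, and if $g\geq D^2$, then Theorem \ref{thm:Q} applies, and its examples have cyclotomic endomorphism algebra. Erd\H{o}s and Wagstaff \cite{EW} proved that the integers divisible by $p-1$ for some prime $p>D$ have upper density tending to $0$ as $D\to\infty$. Applying this to $2g$ finishes the proof.
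\end{proof}

In dimension $91$, Theorem \ref{thm:dim} provides examples over number fields, and Theorem \ref{thm:galois} shows that the endomorphism algebra of each of them is a field that is not Galois over $\Q$. We leave open whether one exists over $\Q$.

\end{document}
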